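\documentclass[11pt,oneside]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\triv}[1]{\mathbb{S}^3(#1)}

\title{A counting proof of the spherical splitting theorem\\ for 3-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Petronio proved that a closed locally orientable $3$-orbifold with no bad and no
non-separating spherical $2$-suborbifolds has an efficient splitting into irreducible
pieces, and that both the pieces and the splitting spheres are unique up to isomorphism.
We give a short self-contained proof. The earlier arguments slide one efficient system
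onto another. We show instead that the count ``pieces minus spheres'' has the same value
on all systems with irreducible pieces, efficient or not, and that this stays true if
the spheres with too many cone points are left out of each system. These counts determine
the efficient splitting.
\vspace{4pt}

\noindent MSC (2020): 57K30 (primary), 57R18 (secondary).
\end{abstract}

\section*{Introduction}
By the work of Kneser~\cite{Kneser} and Milnor~\cite{Milnor}, a closed orientable
$3$-manifold has a well-defined list of prime summands, once copies of $S^3$ are ignored.
A $3$-orbifold can be cut along spheres of three kinds (ordinary, cyclic, and vertex), and
an orbifold which is neutral for one kind of connected sum can be a genuine summand for
another. So the analogues of $S^3$ cannot be ignored. Petronio~\cite{Petronio} found and
proved the correct statement, in the two forms below. The terms are defined in
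Section~\ref{terms:section}.

\begin{teo}\label{main:teo}
Let $X$ be a closed locally orientable $3$-orbifold in which no $2$-suborbifold is bad and
all the spherical ones separate. There is a finite system $\calS$ of spherical
$2$-suborbifolds of $X$ such that each component of $X\setminus\calS$:
\begin{itemize}
\item is not punctured discal;
\item becomes irreducible when its boundary is capped.
\end{itemize}
The members of such an $\calS$ and the capped components of $X\setminus\calS$, up to
isomorphism and with multiplicities, are determined by $X$.
\end{teo}

\begin{teo}\label{process:teo}
Starting from such an $X$, repeatedly cut the current orbifold along an essential spherical
$2$-suborbifold and cap. Use ordinary ones until none is left, then cyclic ones until none
is left, then vertex ones until none is left. Whatever the choices, the procedure stops,
and the $2$-orbifolds used form a system as in Theorem~\ref{main:teo}. In particular the
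final pieces are irreducible and the outcome is determined by $X$. At each step one may cut
along a $2$-orbifold which is normal for a prescribed triangulation of the current orbifold.
\end{teo}

Matveev~\cite{Matveev} gave a second proof of Theorem~\ref{main:teo} within his theory of
roots, which also covers knotted graphs and non-separating spheres; we do not treat these.
Taylor~\cite{Taylor} extended the theorem by elaborating on the same methods.
The proofs in~\cite{Petronio} and~\cite{Matveev} have three stages:
\begin{itemize}
\item[(a)] Show that cutting comes to an end. In~\cite{Petronio} the spheres are added in
order of type, and one checks that no punctured discal component appears.
In~\cite{Matveev} three estimates are combined to bound every sequence of cuts.
\item[(b)] Introduce moves which slide spheres over one another, and check that they
preserve the two conditions of Theorem~\ref{main:teo} and the capped pieces.
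\item[(c)] Use these moves to make two systems disjoint, and then, by a second innermost
argument, to make them equal.
\end{itemize}
The diamond lemma of Hog-Angeloni and Matveev~\cite{HM} bypasses (b) and (c), but it gives
uniqueness of the pieces only after all the analogues of $S^3$ have been deleted.
We obtain the full statement as follows:
\begin{itemize}
\item[(a$'$)] Add normal spheres in any order until the pieces are irreducible, and then
discard the superfluous ones.
\item[(b$'$)] Cut along those spheres of a system which have fewer than $k$ cone points,
and count pieces minus spheres, one isomorphism class at a time. A single innermost disc
argument shows that the result is the same for all systems with irreducible pieces.
\end{itemize}
Uniqueness then follows by subtraction. There are no sliding moves, the two systems are
never matched, and the first condition of Theorem~\ref{main:teo} never has to be preserved
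along the way. This is where the simplification lies, since (a$'$) is only a lighter
arrangement of known arguments. Besides general position and regular
neighbourhoods~\cite{RS}, the one result we assume is Alexander's
theorem~\cite{Alexander}: a PL $2$-sphere in a $3$-cell bounds a $3$-cell, and so a properly
embedded disc cuts a $3$-cell into two $3$-cells.

\paragraph{Sources}
For manifolds, the idea of compressing one system off another, keeping all the resulting
spheres, and then taking the union is in Hatcher's notes~\cite[\S1.1]{Hatcher}; the
corresponding poset of systems is studied in~\cite{BBS}. Normalizing one sphere at a time
by compressions comes from~\cite{Petronio}, as does Lemma~\ref{compression:lem}(2) for
non-singular discs. Discarding superfluous spheres, and the form given to Kneser's count
in Lemma~\ref{kneser:lem}, come from~\cite{Matveev}. Pervova and Petronio~\cite{PP} already
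passed to subsystems using the remark that an ordinary or cyclic ball contains no vertex
cap. Lemmas~\ref{alexander:lem} and~\ref{essential:lem} collect known facts. What we add is
the truncated count of Proposition~\ref{count:prop} and its use in
Section~\ref{uniqueness:section}.

\section{Spheres, balls, and splitting systems}\label{terms:section}
This section fixes the language and proves three elementary lemmas. We work in the PL
category.

\paragraph{Orbifolds}
A closed locally orientable $3$-orbifold $X$ is a closed $3$-manifold, possibly
disconnected, with a singular set $S(X)$ made of circles and trivalent graphs. Circles and
edges have integer orders $\geqslant2$, and the orders at a vertex satisfy $1/p+1/q+1/r>1$.
A $2$-suborbifold is a surface transverse to $S(X)$, which it meets in its \emph{cone
points}. It is \emph{bad} if it is an $S^2$ with just one cone point, or just two of
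different orders. It is \emph{spherical} if it is an $S^2$ with no cone points
(\emph{ordinary}), two of the same order (\emph{cyclic}), or three with $1/p+1/q+1/r>1$
(\emph{vertex}).

From now on a spherical $2$-suborbifold $\Sigma$ is just called a \emph{sphere}, and its
number of cone points is its \emph{weight}. The cone over $\Sigma$ is a \emph{discal}
$3$-orbifold, or a \emph{ball}; we keep the word \emph{cell} for topological $3$-discs. The
double of this cone is denoted by $\triv\Sigma$ and called \emph{trivial}. We give the cone
and its double the weight of $\Sigma$. Note that $\Sigma$ and $\triv\Sigma$ determine each
other up to isomorphism. By uniqueness of regular neighbourhoods, removing from a trivial
orbifold a ball of the same weight leaves a ball.

A sphere is \emph{inessential} if it bounds a ball, and \emph{essential} otherwise. An
orbifold with no bad $2$-suborbifolds and no essential spheres is \emph{irreducible}. A ball
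minus a regular neighbourhood of a finite (possibly empty) set of interior points is
\emph{punctured discal}.

\paragraph{Cutting and capping}
Throughout, $X$ satisfies the hypotheses of Theorem~\ref{main:teo}. A \emph{system} is a
finite set $\calS$ of disjoint spheres. We denote by $X_\calS$ the result of cutting $X$
along $\calS$ and coning off each boundary sphere, and we call these cones \emph{caps}.
Surfaces and loops in $X_\calS$ can be pushed off the caps and then viewed in $X$, as we do
without mention. Hence $X_\calS$ again satisfies the hypotheses of Theorem~\ref{main:teo},
and $(X_\calS)_{\calS'}=X_{\calS\cup\calS'}$. Directly from the definitions,
\begin{equation}\label{add:eq}
X_{\calS\cup\Sigma}\cong X_\calS\sqcup\triv\Sigma
\qquad\text{if $\Sigma$ is inessential in $X_\calS$.}
\end{equation}
Following~\cite{Petronio}, we call $\calS$ \emph{coirreducible} if $X_\calS$ is irreducible,
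\emph{essential} if $X\setminus\calS$ has no punctured discal component, and
\emph{efficient} if it is both.

\begin{lemma}\label{alexander:lem}
Let $Z$ be a ball or a trivial orbifold, of weight $k$. Every sphere $F$ in the interior of
$Z$ bounds a ball in $Z$ and has weight at most $k$.
\end{lemma}

\begin{proof}
A sphere in $\triv\Sigma$ can be pushed off one of the two cones, so we assume that $Z$ is a
ball. By Alexander's theorem $F$ bounds a cell. If $F$ is ordinary this cell misses $S(Z)$,
which is empty, or connected and incident to $\partial Z$, and we are done.

Otherwise make $F$ transverse to an equatorial disc $E\supset S(Z)$. No circle in $E$
crosses $S(Z)$ exactly once, so the two or three cone points of $F$ lie on a single circle
$c$ of $F\cap E$. Any other circle bounds a non-singular disc in $E$ and one in $F$. If it
is innermost in $E$ these discs form an ordinary sphere, and an isotopy across the ball it
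bounds removes the circle. So we can assume that $F\cap E=c$. The disc in $E$ bounded by
$c$ meets $S(Z)$ in an arc or a triod, and it cuts the cell bounded by $F$ into two cells.
Both assertions follow.
\end{proof}

In particular, in the situation of~(\ref{add:eq}), \emph{$\calS$ is coirreducible if and
only if $\calS\cup\Sigma$ is}.

\paragraph{Compression}
Let $\Sigma$ be a sphere and let $D$ be a disc with at most one cone point and with
$D\cap\Sigma=\partial D$. A thin regular neighbourhood $P$ of $\Sigma\cup D$, taken on the
side of $\Sigma$ where $D$ lies, is bounded by $\Sigma$ and two more surfaces
$\Sigma',\Sigma''$. We say that these result from \emph{compressing} $\Sigma$ along $D$.

\begin{lemma}\label{compression:lem}
\begin{enumerate}
\item[(1)] $\Sigma'$ and $\Sigma''$ are spheres of weight at most that of $\Sigma$, and
capping $P$ along them gives a ball bounded by $\Sigma$.
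\item[(2)] If $\Sigma$ is essential then so is $\Sigma'$ or $\Sigma''$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The circle $\partial D$ cuts $\Sigma$ into discs $D'$ and $D''$, where $D''$ has at most
one cone point, and $\Sigma',\Sigma''$ are copies of $D\cup D'$ and $D\cup D''$. As
$\Sigma''$ is not bad, $D''\cong D$. So $\Sigma'\cong\Sigma$, while $\Sigma''$ is ordinary or
cyclic, is ordinary if $\Sigma$ is, and has cone $D\times[0,1]$. Up to a collar, the capped
$P$ is the cone over $\Sigma'$ with $D\times[0,1]$ attached along $D\times\{0\}$, which is a
ball.

(2) Suppose that $\Sigma'$ and $\Sigma''$ bound balls. If one of the balls contains $P$ then
$\Sigma$ is inessential by Lemma~\ref{alexander:lem}. Otherwise the two balls cap $P$, and
$\Sigma$ is inessential by (1).
\end{proof}

\paragraph{Essential systems}
The next lemma is the only place where we need spheres to separate.

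\begin{lemma}\label{essential:lem}
For a system $\calS$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\calS$ is not essential.
\item[(ii)] Some trivial component of $X_\calS$ contains a cap of its own weight.
\item[(iii)] Some $\Sigma\in\calS$ is inessential in $X_{\calS\setminus\Sigma}$.
\item[(iv)] For some $\calR\subset\calS$, a sphere of $\calS\setminus\calR$ is inessential
in $X_\calR$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). Capping the punctures of a punctured discal component restores a ball,
and the last cap doubles it.

(ii)$\Rightarrow$(iii). Let the cap come from $\Sigma$. Its complement in the trivial
component is a ball, which misses the other cap of $\Sigma$ because $\Sigma$ separates. So
$\Sigma$ bounds this ball in $X_{\calS\setminus\Sigma}$.

(iii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(i). Among the balls in $X_\calR$ bounded by spheres of
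$\calS\setminus\calR$ take a minimal one. By Lemma~\ref{alexander:lem} no such sphere lies
in its interior. Deleting the caps it contains leaves a punctured discal component of
$X\setminus\calS$.
\end{proof}

\begin{rem}
A connected sum of irreducible orbifolds is efficient in the sense of~\cite{Petronio}
exactly when (ii) fails for its summing spheres. So Theorem~\ref{main:teo} also gives the
version of the result stated there in terms of connected sums.
\end{rem}

\section{Comparison with the manifold case}\label{comparison:section}
This section motivates the count used below and is not needed for the proofs.
By~(\ref{add:eq}), an inessential sphere $\Sigma$ brings with it exactly one new piece
$\triv\Sigma$. It is thus natural to count each sphere $\Sigma$ as $-1$ copies of
$\triv\Sigma$. For a connected manifold nothing is lost in doing so, because a non-empty
efficient system produces no copy of $S^3$. For orbifolds there can be cancellation.

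\begin{example}
Let $K$ be the trefoil, and give all knots the same order $p$. Let $X_1$ be $S^3$ with
singular set the split link $K\sqcup K$, and let $X_2$ be $S^3$ with singular set the split
union of $K\#K$ and an unknot. The efficient splitting of $X_1$ has one ordinary sphere and
two pieces $(S^3,K)$. That of $X_2$ has in addition a cyclic sphere $\Sigma$ and a piece
$\triv\Sigma$. These cancel, so $X_1$ and $X_2$ have the same count.
\end{example}

If we cut along the ordinary spheres only, the piece $\triv\Sigma$ of $X_2$ is already
present and there is nothing to cancel it. Lemma~\ref{trivial:lem} will show that this
remedy always works.

\section{Existence of efficient systems}\label{existence:section}
Fix a triangulation $T$ of $X$, with $t$ tetrahedra, whose $1$-skeleton $T^{(1)}$ contains
$S(X)$. A surface transverse to $T$ is \emph{normal} if it meets each tetrahedron in
triangles and quadrilaterals. These are the discs whose boundary crosses at least one edge
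and no edge twice.

\paragraph{Normal spheres}
We need two standard facts, which we prove for completeness.

\begin{lemma}\label{normal:lem}
Let $\calS$ be a normal system, possibly empty. If $X_\calS$ has an essential sphere of
weight at most $k$, then it has one which lies in $X\setminus\calS$ and is normal.
\end{lemma}

\begin{proof}
Among the spheres $F\subset X\setminus\calS$ which are transverse to $T$, have weight at
most $k$, and are essential in $X_\calS$, choose one minimizing first $\#(F\cap T^{(1)})$ and
then the number of components of $F\cap T^{(2)}$. By Lemma~\ref{compression:lem}, applied in
$X_\calS$, compressing $F$ along a non-singular disc in $X\setminus\calS$ yields at least one
competitor. Call \emph{patches} the components of the intersections of $F\cup\calS$ with the
tetrahedra.

\emph{No patch has two or more boundary circles.} Suppose a tetrahedron $\Delta$ contains
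such patches. Among their boundary circles take one, $c\subset\partial Q$, which is innermost
in $\partial\Delta$. It bounds a disc $E\subset\partial\Delta$ inside which all the circles
of $F\cup\calS$ bound disc patches. Replace the outermost subdiscs they bound in $E$ by these
patches and push the result into $\Delta$. We get a disc $D$ in the interior of $\Delta$
which meets $F\cup\calS$ only in $\partial D$, a circle parallel to $c$ in $Q\subset F$. Both
sides of $\partial D$ in $F$ contain a circle of $\partial Q$. So both spheres obtained by
compressing along $D$ meet $T^{(2)}$ in fewer components than $F$, and $T^{(1)}$ in no more
points, against minimality.

\emph{Every patch meets an edge, and so is a disc.} Otherwise $F$ is a single patch, or
consists of two disc patches joined along a circle inside a face. Then $F$ bounds a cell
inside the union of two adjacent tetrahedra. This cell misses $T^{(1)}$, hence it contains no
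singular point and no sphere of $\calS$, and $F$ is inessential.

\emph{No patch meets an edge twice.} The patches cut a tetrahedron $\Delta$ into cells, with
a tree as dual graph, and an edge $e$ of $\Delta$ traces a walk in this tree. If $e$ crosses
a patch twice the walk backtracks, so two consecutive points of $e\cap(F\cup\calS)$ lie on
one patch $Q$, necessarily in $F$. The segment $b\subset e$ between them and a proper arc in
$Q$ bound a proper disc $E$ in one of the cells. Let $N$ be a regular neighbourhood of $E$
in $X$ cut along $F$. It meets $T^{(1)}$ in the unknotted arc $b$, so it is a ball whether
or not $e$ is singular. Compress $F$ along the disc $\overline{\partial N\setminus F}$, which
misses $T^{(1)}$. One resulting sphere is parallel to $\partial N$, so it is inessential. The
other has two fewer points on $T^{(1)}$ than $F$, against minimality.
\end{proof}

\begin{lemma}\label{kneser:lem}
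In a normal system of more than $10t$ spheres, some two spheres cobound a product orbifold
disjoint from the others.
\end{lemma}

\begin{proof}
In each tetrahedron the normal discs form at most five stacks of parallel discs, and
consecutive discs of a stack cobound a prism. At most $10t$ discs are first or last in their
stack, so some sphere $\Sigma$ contains none of them. The last disc of $\Sigma$ in some stack
is then followed by a disc of another sphere $\Sigma'$. On that side of $\Sigma$ each disc of
$\Sigma$ is the base of a prism. These prisms match along their lateral faces, and their tops
form a closed connected surface in the system, which must be $\Sigma'$. Their union is thus
$\Sigma\times[0,1]$, and it meets $T^{(1)}$, hence $S(X)$, in vertical segments.
\end{proof}

\paragraph{Proof of existence in Theorem~\ref{main:teo}}
Use Lemma~\ref{normal:lem} to choose, for as long as possible, disjoint normal spheres
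$\Sigma_1,\Sigma_2,\ldots$ with $\Sigma_j$ essential in
$X_{\Sigma_1\cup\ldots\cup\Sigma_{j-1}}$. A product as in Lemma~\ref{kneser:lem} between
$\Sigma_i$ and $\Sigma_j$, with $i<j$, would form together with a cap of $\Sigma_i$ a ball
bounded by $\Sigma_j$. So after at most $10t$ steps we stop, at a coirreducible system.

Let $\calS$ be a minimal coirreducible subsystem. By~(\ref{add:eq}) it cannot satisfy
condition (iii) of Lemma~\ref{essential:lem}, so it is efficient.\qed

\section{Uniqueness of the splitting}\label{uniqueness:section}
In this section we define the count, prove its invariance, and deduce what remains of
Theorems~\ref{main:teo} and~\ref{process:teo}.

\paragraph{Pieces minus spheres}
For a system $\calS$ and a closed connected $3$-orbifold $Z$ we set
$$n(Z,\calS)=\#\{\text{components of $X_\calS$ isomorphic to $Z$}\}
-\#\{\Sigma\in\calS:\ \triv\Sigma\cong Z\}.$$
We denote by $\calS_{<k}$ the set of spheres of $\calS$ of weight less than $k$. In
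particular $\calS_{<4}=\calS$.

\begin{prop}\label{count:prop}
For all $Z$ and $k$, the number $n(Z,\calS_{<k})$ is the same for all coirreducible systems
$\calS$ in $X$.
\end{prop}

\begin{proof}
We first show that \emph{enlarging a coirreducible system gives a coirreducible system with
the same number}. It is enough to add one sphere $\Sigma$ to $\calS$. It bounds a ball $B$ in
$X_\calS$, so $\calS\cup\Sigma$ is coirreducible. If $\Sigma$ has weight at least $k$ then
$\calS_{<k}$ does not change. Otherwise, by Lemma~\ref{alexander:lem}, $B$ contains no cap of
weight at least $k$, so $\Sigma$ bounds $B$ already in $X_{\calS_{<k}}$. By~(\ref{add:eq})
we gain one piece $\triv\Sigma$ along with the sphere $\Sigma$, and they cancel.

Now let $\calS$ and $\calS'$ be coirreducible and in general position. We use induction on
the number of circles in which they meet. If there are none, $\calS\cup\calS'$ enlarges both
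and we are done. Otherwise some sphere of $\calS'$ contains two disjoint discs bounded by
innermost intersection circles, and one of them, $D$, has at most one cone point. Compress
along $D$ the sphere $\Sigma\in\calS$ containing $\partial D$, and set
$$\calS_1=(\calS\setminus\Sigma)\cup\Sigma'\cup\Sigma''.$$
The system $\calS_1\cup\Sigma$ enlarges $\calS$, so it is coirreducible. By
Lemma~\ref{compression:lem}(1) the sphere $\Sigma$ is inessential in $X_{\calS_1}$, so
$\calS_1$ is coirreducible by~(\ref{add:eq}). Having a common enlargement, $\calS$ and
$\calS_1$ have the same number, and $\calS_1$ meets $\calS'$ in fewer circles than $\calS$
does.
\end{proof}

\begin{lemma}\label{trivial:lem}
If $\calS$ is essential and $Z$ is trivial of weight $k$, then $X_\calS$ has exactly
$n(Z,\calS_{<k})$ components isomorphic to $Z$.
\end{lemma}

\begin{proof}
A copy of $Z$ in $X_\calS$ has no cap of weight greater than $k$, by
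Lemma~\ref{alexander:lem}, and none of weight $k$, by Lemma~\ref{essential:lem}(ii). So it is
already a component of $X_{\calS_{<k}}$. Conversely, a copy of $Z$ in $X_{\calS_{<k}}$
contains no further sphere of $\calS$, by Lemmas~\ref{alexander:lem}
and~\ref{essential:lem}(iv), so it is still a component of $X_\calS$. Finally, no sphere of
$\calS_{<k}$ has weight $k$, so nothing is subtracted in $n(Z,\calS_{<k})$.
\end{proof}

\paragraph{Proof of uniqueness in Theorem~\ref{main:teo}}
Let $\calS$ be efficient. By the definition of $n$ and Lemma~\ref{trivial:lem}:
\begin{itemize}
\item A non-trivial $Z$ occurs $n(Z,\calS)$ times in $X_\calS$.
\item A trivial $Z$ of weight $k$ occurs $n(Z,\calS_{<k})$ times in $X_\calS$.
\item A sphere $\Sigma$ of weight $k$ occurs, up to isomorphism,
$n(\triv\Sigma,\calS_{<k})-n(\triv\Sigma,\calS)$ times in $\calS$.
\end{itemize}
By Proposition~\ref{count:prop} none of these numbers depends on $\calS$.\qed

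\paragraph{Proof of Theorem~\ref{process:teo}}
Let $Y$ be the current orbifold, and let $\Sigma$ be an essential sphere in $Y$ of the least
possible weight, say $k$. Then \emph{$Y_\Sigma$ has no essential sphere of weight less than
$k$}. Indeed, a sphere of such a weight bounds a ball in $Y$, which by
Lemma~\ref{alexander:lem} does not contain $\Sigma$ and so persists in $Y_\Sigma$. It follows
that the procedure always cuts along an essential sphere of least weight, and that it can
only stop at an irreducible orbifold. Lemma~\ref{normal:lem}, applied in $Y$ to the empty
system, shows that this sphere can be taken normal.

We claim that \emph{if $\calS'$ is efficient in $Y_\Sigma$ then $\Sigma\cup\calS'$ is
efficient in $Y$}. It is clearly coirreducible. If it is not essential, some trivial
component $Z$ of $Y_{\Sigma\cup\calS'}$ contains a cap of its own weight. As $\calS'$ is
essential, its caps in $Z$ have smaller weight than $Z$. So the cap in question comes from
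$\Sigma$, and $Z$ has weight $k$. But the spheres of $\calS'$ are essential in $Y_\Sigma$, by
Lemma~\ref{essential:lem}(iv) with $\calR=\emptyset$, so they have weight at least $k$.
Hence $Z$ contains no cap of $\calS'$ and is a component of $Y_\Sigma$.
Lemma~\ref{essential:lem}, applied to $\{\Sigma\}$, now says that $\Sigma$ is inessential in
$Y$. This contradiction proves the claim.

By Theorem~\ref{main:teo} the number of spheres in an efficient system of the current
orbifold is well-defined, and by the claim it drops by one at each step. So the procedure
stops. The empty system is efficient in the final orbifold, and applying the claim backwards
through the steps we find that the spheres used form an efficient system in $X$.\qed

\end{document}
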